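\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}\newcommand{\Mb}{\overline{\mathcal M}}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\fP}{\mathfrak P}\newcommand{\fZ}{\mathfrak Z}\newcommand{\fD}{\mathfrak D}
\newcommand{\bw}{{\boldsymbol w}}\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\vir}[1]{[#1]^{\mathrm{vir}}}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Alb}{Alb}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Jac}{Jac}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
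\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\title{Correlated Gromov--Witten invariants over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35; 14N10; 14J26}

\begin{document}

\begin{abstract}
We express the correlated Gromov--Witten invariants of a $\PP^1$-bundle over any smooth projective variety $X$ through the ordinary double ramification cycles of the cyclic \'etale covers of $X$. This takes two formulas, both valid in Chow groups. One is a refined degeneration formula with no hypothesis on $X$. The other is a multiple cover formula for its vertices, in which double ramification cycles are evaluated at fractional weights and corrected by Bernoulli polynomials along non-separating nodes. We deduce piecewise polynomiality for every base and all insertions, and closed formulas over curves of any genus. We also show that the degeneration formula of Blomme and Carocci, stripped of its surjectivity assumption, fails over every curve of genus at least two.
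\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $X$ be a smooth connected complex projective variety with Albanese map $a_X\colon X\to A=\Alb(X)$. Let $L\in\Pic^0(X)$, and let $Y=\PP_X(\cO\oplus L)$ with its two sections $D^\pm$. The discrete data are:
\begin{itemize}
\item a genus $g\geq0$ and a class $\beta\in H_2(X,\ZZ)$;
\item a non-zero vector $\bw\in\ZZ^n$ of sum zero. The $i$-th marking has contact order $|w_i|$ with $D^{\operatorname{sgn}w_i}$, and is interior if $w_i=0$.
\end{itemize}
We write $\M$ for the space of stable maps to $Y$ relative to $D^\pm$ with these data, and $x_i\in X$ for the images of the markings.

Blomme and Carocci \cite{BC1} show that $\sum w_ia_X(x_i)$ takes a constant value $\varphi_\beta(L)$ on $\M$. If an integer $\delta$ divides $\bw$, the \emph{correlator} $\theta=\sum\frac{w_i}\delta a_X(x_i)$ is therefore locally constant, and it splits the Gromov--Witten invariants into \emph{correlated invariants}. Their degeneration formula reduces these invariants to vertex invariants when the restriction from $H^\bullet(X^n)$ to the fibres of $\theta$ is surjective \cite[Theorem 4.12, Corollary 4.13]{BC1}. For general $X$, the formula \cite[Theorem 4.7]{BC1} involves refined diagonals for which no K\"unneth decomposition is given. Accordingly, the computations and regularity theorems of \cite{BC1} concern an elliptic curve $X$.

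Since then, the same authors have found a Pixton-type graph sum for the correlated double ramification cycle, with $L=\cO$ and $\delta\mid\bw$ \cite{BC2}, and a multiple cover formula over an elliptic curve \cite{BC3}. A multiple cover formula for toric surfaces is proved in \cite{BCU}. The aim of this paper is to obtain both a degeneration formula and a multiple cover formula for every $X$.

\subsection{Cyclic covers}
We work with one Fourier coefficient at a time. A character $\chi$ of $A[\delta]$, of order $d$, defines a cyclic \'etale cover $\pi\colon X'\to X$ of degree $d$. The cohomology of $X'$ splits into eigenspaces $H_j$, $j\in\ZZ/d$, with $H_0=H^\bullet(X,\CC)$. The diagonal of $X'$ splits into algebraic cycles $\Delta^{(j)}$ with class in $H_j\otimes H_{-j}$.

Once the points $x_i$ are lifted to $X'$, the Fourier coefficient of the correlated class at $\chi$ makes sense for \emph{every} $\bw$, whether or not $\delta$ divides it. We denote it by $[\M]^\chi$. A marking of weight $w$ then takes its insertions in $H_w$. Evaluating in abelian covers of the divisor is an idea from the rim tori refinement of Ionel--Parker and Tehrani--Zinger \cite{IP,TZ}.

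\subsection{Degeneration formula}
Let $\M_0$ be the moduli space attached to a degeneration of $Y$ into a chain of $\PP^1$-bundles.

\begin{theom}[Theorems \ref{thm:deg} and \ref{thm:counter}]
For every $X$, the following holds in the Chow group, after push-forward to the space of stable maps to $X$ with lifted markings:
\[
[\M_0]^\chi=\sum_\Gamma\frac{\prod_e (d\,w_e)}{|\Aut\Gamma|}\,\Delta_{X'}^!\prod_V[\M_V]^\chi .
\]
The formula of \cite[Corollary 4.13]{BC1} is the part of this sum in which $d$ divides all the weights $w_e$. Over every curve of genus at least two, there are invariants with two point constraints for which the remaining part is non-zero.
\end{theom}

Only the K\"unneth decomposition of $X'$ is needed here. On the other hand, vertices now occur whose profile is not divisible by $d$, and these are outside the range of \cite{BC2}.

\subsection{Multiple cover formula}
Our main result computes all the vertices. By degeneration it is enough to treat the rubber classes $\DR^\chi_{g,\beta}(\bw)$. Let $\DR'_{g,\beta}(\bu)$ be the ordinary double ramification cycle with target $X'$ \cite{JPPZ}, summed over the lifts of $\beta$. It is polynomial in $\bu$, so it can be evaluated at rational weights. Let $\Sigma_y^x$ be the linear form on polynomials in $y$ which interpolates $\sum_{0\le y<x}$. In terms of Bernoulli polynomials,
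\begin{equation}\label{eq:Sigma}
\Sigma^x_y\,y^k=\frac{B_{k+1}(x)-B_{k+1}(0)}{k+1},\qquad \Sigma^x_y\,e^{ty}=\frac{e^{tx}-1}{e^t-1}.
\end{equation}

\begin{theom}[Theorem \ref{thm:mcf}]
For all $X$, $L$, $g$, $\beta$, $\bw$ and $\chi$, we have the equality of Chow classes
\begin{multline*}
\DR^\chi_{g,\beta}(\bw)=d^{2g-1}\,\Pi_\bw\sum_{k=0}^g\frac{(-1)^k}{2^kk!}\sum_{0<j_1,\dots,j_k<d}\\
G_{j_1,\dots,j_k}\Big(\Sigma_{y_1}^{j_1/d}\cdots\Sigma_{y_k}^{j_k/d}\;y_1\cdots y_k\,\DR'_{g-k,\beta}\big(\tfrac\bw d,y_1,-y_1,\dots,y_k,-y_k\big)\Big).
\end{multline*}
Here $G_{j_1,\dots,j_k}$ glues the $l$-th pair of new markings along $\Delta^{(j_l)}$, and $\Pi_\bw$ is the projector on the eigenspace determined by $\bw$.
\end{theom}

The corrections only create loops at a single vertex, and the formula contains no regularization parameter. When $H_j=0$ for all $j\neq0$, the terms with $k>0$ do not contribute to the invariants. For an elliptic curve this gives back the formula of \cite{BC3}.

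The proof starts as in \cite{BC2}, by applying the universal double ramification formula \cite{BHPSS} on a space of roots. We then resum the resulting graphs, using an extension of Zagier's spanning tree formula to flows with prescribed fractional parts.

\subsection{Local invariants and regularity}
Let $X$ be a curve of genus $g_X\ge1$, so that $X'$ has genus $g'=d(g_X-1)+1$. We extend the local computation of \cite[Section 5]{BC1} to $X$. The sum of divisors is replaced by a count of subgroups of a surface group. In degree $d$, the smallest positive degree in which $\chi$ can be detected, we compute the local invariants in all genera.

\begin{theom}[Theorem \ref{thm:local}]
For $g=g'+k$ and $s=g'-k$,
\[
\big\langle\pt_0,1_{w_1},\dots,1_{w_s},\pt_{w_{s+1}},\dots,\pt_{w_n}\big\rangle^\chi_{g,d[X]}
=s!\,d^{n-s}(w_1\cdots w_s)^2\,[z^k]\prod_{j=1}^{d-1}\Big(1+\frac{j^2(d-j)^2}4z\Big)^{g_X-1}.
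\]
\end{theom}

Piecewise polynomiality is proved in \cite[Section 6.4]{BC1} for point insertions over an elliptic curve. It holds in general.

\begin{theom}[Theorem \ref{thm:poly}]
For every $X$ and all insertions, the correlated invariants are piecewise polynomial in $\bw\in\delta\ZZ^n$. The walls are among the hyperplanes $\sum_{i\in I}w_i=0$. The degree is at most $2g+m-1$, where $m$ is the number of insertions containing $D^+$.
\end{theom}

\subsection{Future directions}
Our formulas take the Gromov--Witten theory of the covers $X'$ as input. Even over a curve, we evaluate them in closed form only in the two ranges of Theorem \ref{thm:local}. A closed formula in all degrees and genera would require the uncorrelated rubber invariants of curves of higher genus.

\section{Correlated classes and cyclic covers}

Chow groups and (co)homology have complex coefficients. A superscript $!$ denotes a refined Gysin map.

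\subsection{Recollection on the Albanese relation}
Let $f\colon C\to X$ be a map from a prestable curve. For a line bundle $Q=\cO(\sum n_ic_i)$, with the $c_i$ smooth points, set $\Nm(Q)=\sum n_ia_X(f(c_i))\in A$. This is well defined by Abel's theorem on each component. It is additive in $Q$. It is continuous in families, because such a presentation of $Q$ exists \'etale locally on the base.

For $L\in\Pic^0(X)$, the point $\varphi_\beta(L)=\Nm(f^*L)$ depends only on $L$ and $\beta=f_*[C]$, and is additive in both. The evaluation map of $\M$ has values in
\[
R_{\beta,\bw}=\Big\{(x_i)\in X^n:\ \sum w_ia_X(x_i)=\varphi_\beta(L)\Big\}.
\]
Both facts are in \cite[Proposition 3.4]{BC1} and its proof. If $(g,\beta,n)\ne(0,0,2)$, we put $\Mb=\Mb_{g,n}(X,\beta)$ and $\cZ=\ev^{-1}(R_{\beta,\bw})\subset\Mb$, and we let $\rho\colon\M\to\cZ$ be the forgetful map.

\subsection{Twisting by a character}
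Fix $\delta\geq1$ and a $\delta$-th root $L_0\in\Pic^0(X)$ of $L$. Put $\theta_0=\varphi_\beta(L_0)$. Let $\chi$ be a character of $A[\delta]$ of order $d$, and let $N=L_0^{\delta/d}$, so that $N^d\cong L$.

Let $A'=A/\ker\chi$, with quotient map $\theta\mapsto\bar\theta$. Define $\iota\colon A'\to A$ by $\iota(\bar\theta)=\delta\theta$. Its kernel $K$ is cyclic of order $d$, and $\chi$ is a faithful character of $K$. Let $\iota^\dagger\colon A\to A'$ be the isogeny with $\iota^\dagger\iota=d$ and $\iota\iota^\dagger=d$. Then $\bar\theta=\frac\delta d\iota^\dagger\theta$. We set
\[
X'=X\times_AA',\qquad\pi\colon X'\to X,\qquad a'\colon X'\to A'.
\]
This is a $K$-torsor over $X$. It is connected because $\pi_1(X)\to\pi_1(A)$ is onto.

For a stack $S$ over $X^n$, put $S'=S\times_{X^n}(X')^n$. On $R'_{\beta,\bw}$ the point $\sum w_ia'(x'_i)-\bar\theta_0$ is killed by $\iota$. Hence
\[
\varepsilon=\chi\Big(\sum w_ia'(x_i')-\bar\theta_0\Big)
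\]
is a locally constant function.

\begin{defi}
Let $S$ be a stack over $R_{\beta,\bw}$ and $\alpha$ a Chow or homology class on $S$, with pull-back $\alpha'$ to $S'$. We set $\alpha^\chi=d^{-n}\varepsilon\cdot\alpha'$. We abbreviate $(\vir\M)^\chi$ to $[\M]^\chi$, and write $\langle\cdots\rangle^\chi_{g,\beta,\bw}$ for integrals over it.
\end{defi}

\begin{lem}\label{lem:fourier}
Suppose that $\delta\mid\bw$, and let $\alpha=\sum\alpha^\theta$ be the splitting by the correlator. Then the push-forward of $\alpha^\chi$ to $S$ is $\sum_\theta\chi(\theta-\theta_0)\alpha^\theta$.
\end{lem}

\begin{proof}
We have $\overline{a_X(x_i)}=\delta a'(x_i')$. So $\bar\theta=\sum w_ia'(x_i')$ and $\varepsilon=\chi(\theta-\theta_0)$.
\end{proof}

By Fourier inversion, the classes $\alpha^\chi$ for all $\chi$ determine the $\alpha^\theta$.

An element $\sigma\in K^n$ multiplies $\varepsilon$ by $\chi^\bw(\sigma)=\prod\chi(\sigma_i)^{w_i}$. So $\alpha^\chi$ is fixed by the projector
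\[
\Pi_\bw=d^{-n}\sum_{\sigma\in K^n}\chi^\bw(\sigma)\,\sigma_* .
\]
An insertion from $X'$ at a marking of weight $w$ therefore matters only through its component in
\[
H_w=\{\gamma\in H^\bullet(X'):\ \sigma^*\gamma=\chi(\sigma)^{-w}\gamma\text{ for all }\sigma\in K\}.
\]
This is the cohomology of $X$ with coefficients in $a_X^*\Lambda^w$, for a rank one local system $\Lambda$ on $A$ of order $d$. With $\Delta_\sigma=\{(x,\sigma x)\}\subset X'\times X'$, we put
\[
\Delta^{(j)}=\frac1d\sum_{\sigma\in K}\chi(\sigma)^j\Delta_\sigma,\qquad \Delta^{(j)!}=\frac1d\sum_{\sigma\in K}\chi(\sigma)^j\Delta_\sigma^!.
\]
The class of $\Delta^{(j)}$ lies in $H_j\otimes H_{-j}$, and $\sum_{j\in\ZZ/d}\Delta^{(j)}=\Delta_{X'}$ as cycles.

\subsection{Classes on the space of maps to $X$}
Given interior markings $p_1,\dots,p_m$, set
\[
\mathsf C^m_{g,\beta}(\bw)=\rho_*\Big(\prod_{l=1}^m\ev_{p_l}^*D^+\cap\vir\M\Big)\in A_\bullet(\cZ).
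\]
Since $H^\bullet(Y)=H^\bullet(X)\oplus H^\bullet(X)\cdot D^+$, these classes carry all the correlated invariants. Let $\DR_{g,\beta}(\bw)\in A_\bullet(\cZ)$ be the push-forward of the virtual class of rubber maps.

\begin{lem}\label{lem:rubber}
We have $\mathsf C^0_{g,\beta}(\bw)=0$ and $\mathsf C^1_{g,\beta}(\bw)=\DR_{g,\beta}(\bw)$.
\end{lem}

\begin{proof}
The second equality is the rigidification lemma \cite[Lemma 2]{MP}. For the first, apply virtual localization \cite{GV} to the fibrewise $\CC^*$-action, which is trivial on $\cZ$. As $(g,\beta,n)\ne(0,0,2)$, the target of a fixed map is expanded along at least one of $D^\pm$. The virtual normal bundle has rank equal to the number of expanded ends. So every fixed locus has smaller virtual dimension than $\M$, and contributes only negative powers of the equivariant parameter.
\end{proof}

\section{Refined decomposition formula}

\subsection{General degeneration formula}
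Let $\Gamma$ be a graph with $n$ legs and set of edges $E$. Suppose that the vertices carry classes $\beta_V$ of sum $\beta$, and that the legs carry the weights $\bw$. Suppose also that the two halves of each edge carry opposite weights, and that the weights $\bw_V$ at each vertex add up to zero. Given stacks $S_V$ over $R_{\beta_V,\bw_V}$, their fibre product $S$ along the edges maps to $R_{\beta,\bw}$.

\begin{lem}\label{lem:glue}
For classes $\alpha_V$ on $S_V$, we have
\[
\Big(\Delta_X^!\prod_V\alpha_V\Big)^\chi=d^{|E|}\,\nu_*\Delta_{X'}^!\prod_V\alpha_V^\chi,
\]
where one diagonal is imposed for each edge and $\nu$ forgets the lifts at the edges.
\end{lem}

\begin{proof}
The map $\nu$ makes the fibre product of the $S'_V$ over the diagonals of $X'$ a $K^E$-torsor over $S'$. On it $\prod\varepsilon_V=\varepsilon$, because the two halves of each edge cancel and $\theta_0$ is additive in $\beta$. The diagonal of $X'$ is open and closed in the preimage of the diagonal of $X$. So $\Delta_{X'}^!\prod\alpha'_V$ is the pull-back of $\Delta_X^!\prod\alpha_V$. The powers of $d$ on the right multiply to $d^{|E|}\cdot d^{|E|}\cdot d^{-n-2|E|}=d^{-n}$.
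\end{proof}

Consider a degeneration of $Y$ into a chain of copies of $Y$, as in \cite[Section 4.1]{BC1}. Let $\M_0$ be the space of maps to the central fibre. Pushed forward to $\cZ$, the usual degeneration formula \cite{Li,KLR} reads
\begin{equation}\label{eq:usual}
\rho_*\vir{\M_0}=\sum_\Gamma\frac{\prod w_e}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Delta_X^!\prod_V\vir{\M_V}.
\end{equation}
The sum is over the degeneration graphs of \cite[Definition 4.1]{BC1}. Here and below, $\xi_\Gamma$ denotes the relevant gluing map. Applying Lemma \ref{lem:glue} to each term gives the following.

\begin{theo}\label{thm:deg}
For every $X$, $\bw$ and $\chi$, we have in $A_\bullet(\cZ')$
\[
\rho_*[\M_0]^\chi=\sum_\Gamma\frac{\prod_e(d\,w_e)}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Delta_{X'}^!\prod_V[\M_V]^\chi .
\]
\end{theo}

In the resulting identity between invariants, an edge of weight $w$ is thus summed over dual bases of $H_w$ and $H_{-w}$.

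\subsection{Comparison with the formula of Blomme and Carocci}\label{sec:compare}
Suppose that $\delta\mid\bw$, and let $\delta_\Gamma$ be the gcd of $\delta$ and the weights of $\Gamma$. In \cite[Corollary 4.13]{BC1}, the vertex correlators of $\Gamma$ determine $\frac\delta{\delta_\Gamma}\theta$, and the contribution of $\Gamma$ is spread evenly over the corresponding coset of $A[\delta/\delta_\Gamma]$. The average of $\chi(\theta-\theta_0)$ over this coset is zero if $d\nmid\delta_\Gamma$. If $d\mid\delta_\Gamma$, the function is constant on the coset, with value $\varepsilon$. Hence the Fourier coefficient of that formula is the sum in Theorem \ref{thm:deg} restricted to the graphs with $d\mid\delta_\Gamma$.

\begin{rem}
Under the assumptions used in \cite{BC1}, the other graphs do vanish. Let $\delta_V$ be the gcd of the weights at $V$, and let $a_V=\sum\frac{w_e}{\delta_V}a_X(x_e)\colon X^{n_V}\to A$. The insertions at $V$ lie in $H^\bullet(X^{n_V},a_V^*\Lambda^{\delta_V})$. Over the open set $U$ of regular values of $a_V$, they restrict to sections of $R^\bullet a_{V*}\CC\otimes\Lambda^{\delta_V}$. In \cite{BC1} the vertex correlators are taken in $U$, and the restriction to the fibre is assumed surjective, so that $R^\bullet a_{V*}\CC$ is constant on $U$. As $\pi_1(U)\to\pi_1(A)$ is onto, these sections vanish unless $d\mid\delta_V$.
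\end{rem}

\subsection{Floor diagrams}
A \emph{floor diagram} $\fD$ is a connected graph without loops on the vertices $1,\dots,m$, with the following decorations.
\begin{itemize}
\item The $n$ markings are distributed among the vertices, with $p_l$ at the vertex $l$.
\item The vertex $l$ has a genus $g_l$ and an effective or zero class $\beta_l$, with $\sum g_l+h^1(\fD)=g$ and $\sum\beta_l=\beta$.
\item Each edge has a weight $w_e>0$, counted as $w_e$ at its lower end and $-w_e$ at its upper end. The weights $\bw_l$ at each vertex add up to zero.
\end{itemize}

\begin{prop}\label{prop:floor}
For $m\ge1$, we have in $H_\bullet(\cZ')$
\[
\mathsf C^m_{g,\beta}(\bw)^\chi=\sum_\fD\frac{\prod_e(d\,w_e)}{|\Aut\fD|}\,\xi_{\fD*}\Delta_{X'}^!\prod_{l=1}^m\DR^\chi_{g_l,\beta_l}(\bw_l).
\]
\end{prop}

\begin{proof}
Degenerate $Y$ over $X$ into a chain $Y_1\cup\dots\cup Y_m$. By adding components of the central fibre to the closure of $D^+$, we obtain for each $l$ a cohomology class which extends $D^+$, equals $D^+$ on $Y_l$, and vanishes on the other components. This uses $c_1(L)=0$. Insert this class at $p_l$ in the degeneration formula.

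By Lemma \ref{lem:rubber}, the vertex carrying $p_l$ contributes a double ramification cycle. By the same lemma, any other vertex contributes zero unless it is a fully ramified cover of a fibre with no interior marking. Such a vertex contributes $1/w$ times the diagonal, and can be erased together with one factor $w$. What remains is a floor diagram, and Lemma \ref{lem:glue} concludes.
\end{proof}

\section{Multiple cover formula}

\subsection{Statement}
Let $\Mb_{g,n}(X',\beta)$ be the union of the spaces $\Mb_{g,n}(X',\beta')$ with $\pi_*\beta'=\beta$. Let $\DR'_{g,\beta}(\bu)$ be the double ramification cycle of $(X',\pi^*N)$ on it. It is a polynomial of degree at most $2g$ on the hyperplane $\sum u_i=0$. This polynomiality is due to Pixton--Zagier and Spelier \cite{Sp}, and it is recovered in Lemma \ref{lem:zagier}.

For $j=(j_1,\dots,j_k)$ we define
\[
G_j\colon A_\bullet\big(\Mb_{g-k,n+2k}(X',\beta)\big)\longrightarrow A_\bullet(\Mb')
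\]
in two steps. First apply $\Delta^{(j_l)!}$ to the $l$-th pair among the last $2k$ markings. The result lives on the locus where the two points of each pair have the same image in $X$. Then push forward by the map which composes with $\pi$, glues each pair, and remembers the images in $X'$ of the first $n$ markings.

\begin{theo}\label{thm:mcf}
For every $X$, $\bw$ and $\chi$, we have in $A_\bullet(\Mb')$
\begin{multline*}
\DR^\chi_{g,\beta}(\bw)=d^{2g-1}\,\Pi_\bw\sum_{k=0}^g\frac{(-1)^k}{2^kk!}\sum_{j\in\{1,\dots,d-1\}^k}\\
G_j\Big(\Sigma_{y_1}^{j_1/d}\cdots\Sigma_{y_k}^{j_k/d}\;y_1\cdots y_k\,\DR'_{g-k,\beta}\big(\tfrac\bw d,y_1,-y_1,\dots,y_k,-y_k\big)\Big).
\end{multline*}
\end{theo}

Together with Proposition \ref{prop:floor} and Lemma \ref{lem:fourier}, this determines every correlated invariant of $Y$. The proof occupies the rest of the section.

\subsection{Sums over fractional flows}
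Let $\Gamma$ be a connected graph with vertex set $\mathsf V$, edge set $E$ and first Betti number $h^1$. Orient each edge as $e=(h,h')$. For $y\in\QQ^E$, put $y_h=y_e$ and $y_{h'}=-y_e$, and let $(\partial y)_V$ be the sum of the $y_h$ at $V$. Let $b\in\QQ^{\mathsf V}$ have sum zero, and let $x\in([0,1)\cap\QQ)^E$ satisfy $\partial x+b\in\ZZ^{\mathsf V}$. We set
\[
W_r(b,x)=\big\{y\in(x+\ZZ^E)\cap[0,r)^E:\ \partial y+b\in r\ZZ^{\mathsf V}\big\}.
\]

For a spanning tree $\tau$, let $y^\tau(b)$ be the solution of $\partial y+b=0$ supported on $\tau$. For $e\notin\tau$, let $c^\tau_e$ be the cycle supported on $\tau\cup\{e\}$ with coefficient $1$ on $e$. Given variables $t=(t_e)$, put $t^\tau_e=t\cdot c^\tau_e$ and
\begin{equation}\label{eq:Z}
Z_\Gamma(b,x)=\sum_\tau e^{t\cdot y^\tau(b)}\prod_{e\notin\tau}\frac{t_e\,e^{x_et_e^\tau}}{e^{t^\tau_e}-1}.
\end{equation}
For $x=0$ the next lemma is Zagier's formula, see \cite[Section 6.3]{BMP}.

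\begin{lem}\label{lem:zagier}
For large $r$, the Taylor coefficients of $F_r(t)=\sum_{y\in W_r(b,x)}e^{t\cdot y}$ are polynomials in $r$ divisible by $r^{h^1}$. The coefficient of $r^{h^1}$ in $F_r$ is $Z_\Gamma(b,x)$. Moreover $Z_\Gamma(b,0)\in\QQ[b][[t]]$, and its part of degree $k$ in $t$ has degree at most $k$ in $b$.
\end{lem}

\begin{proof}
Put $c=\partial x+b$ and $z_e=e^{t_e}$. Detecting the congruences with roots of unity gives
\[
F_r=e^{t\cdot x}\prod_e(1-z_e^r)\cdot\operatorname*{avg}_{\zeta\in\mu_r^{\mathsf V}/\mu_r}\frac{\zeta^c}{\prod_e(1-z_e\zeta^{\partial e})}.
\]
Consider the torus $\mathbb G_m^{\mathsf V}/\mathbb G_m$ over the field $\QQ(z)$. At any of its geometric points, the edges with $z_e\zeta^{\partial e}=1$ form a forest, since the $z_e$ are independent. By the Nullstellensatz there are Laurent polynomials $P_\tau(\zeta)$, independent of $r$, such that
\[
\zeta^c=\sum_\tau P_\tau(\zeta)\prod_{e\notin\tau}(1-z_e\zeta^{\partial e}).
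\]
The monomials $\zeta^{\partial e}$ with $e\in\tau$ are coordinates on the torus. Let $\zeta_\tau$ be the point where they equal $z_e^{-1}$. Only the term $\tau$ survives at this point, so
\[
P_\tau(\zeta_\tau)=e^{t\cdot y^\tau(c)}\prod_{e\notin\tau}\big(1-e^{t_e^\tau}\big)^{-1}.
\]

For $r>|k|$, the average of $\omega^{-k}/(1-z\omega)$ over $\omega\in\mu_r$ is $z^k/(1-z^r)$ if $k\ge0$, and $z^kz^r/(1-z^r)$ if $k<0$. Applying this in the coordinates given by $\tau$, we get
\[
F_r=e^{t\cdot x}\sum_\tau\widetilde P_\tau(z^r)\prod_{e\notin\tau}(1-z_e^r).
\]
Here $\widetilde P_\tau$ is a polynomial with coefficients in $\QQ(z)$, independent of $r$, and $\widetilde P_\tau(1)=P_\tau(\zeta_\tau)$.

So there is a non-zero power series $D(t)$, independent of $r$, with $DF_r\in r^{h^1}\QQ[r][[t]]$. Each Taylor coefficient of $F_r$ is a fixed finite linear combination of those of $DF_r$. This proves the first claim. The coefficient of $r^{h^1}$ is $e^{t\cdot x}\sum_\tau P_\tau(\zeta_\tau)\prod_{e\notin\tau}(-t_e)$. It equals \eqref{eq:Z} because $x+y^\tau(c)=y^\tau(b)+\sum_{e\notin\tau}x_ec^\tau_e$.

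Finally, by \eqref{eq:Z}, the part of $Z_\Gamma(b,0)$ of degree $k$ in $t$ is a polynomial in $b$ of degree at most $k$, with coefficients in $\QQ(t)$. Its values at all integral $b$ lie in $\QQ[t]$, hence so do its coefficients.
\end{proof}

Write $\Psi_e=\psi_h+\psi_{h'}$. Let $S_\Gamma(b,x)$ be the constant term in $r$ of
\[
r^{-h^1}\sum_{y\in W_r(b,x)}\prod_e\frac{1-\exp\big(-y_e(r-y_e)\Psi_e/2\big)}{\Psi_e}.
\]
Put $\phi_e(y)=(1-e^{y^2\Psi_e/2})/\Psi_e$. By the divisibility in Lemma \ref{lem:zagier}, we may replace $y_e(r-y_e)$ by $-y_e^2$, so that
\begin{equation}\label{eq:S}
S_\Gamma(b,x)=\prod_e\phi_e(\partial/\partial t_e)\,Z_\Gamma(b,x)\Big|_{t=0}.
\end{equation}
For $x=0$ and integral $b$ this is the coefficient in Pixton's formula. Equation \eqref{eq:S} extends $S_\Gamma(b,0)$ polynomially to all $b$, independently of the orientation.

The next lemma trades fractional parts for deleted edges. A similar manipulation relates the double ramification cycle to its top degree part in \cite[Section 6]{BMP}.

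\begin{lem}\label{lem:delete}
Let $T$ run over the subsets of $E$ such that $\Gamma\smallsetminus T$ is connected, and write $y_T=(y_e)_{e\in T}$. Then
\[
S_\Gamma(b,x)=\sum_T(-1)^{|T|}\Big(\prod_{e\in T}\Sigma^{x_e}_{y_e}\Big)\Big[\prod_{e\in T}y_e\,e^{y_e^2\Psi_e/2}\cdot S_{\Gamma\smallsetminus T}(b+\partial y_T,0)\Big].
\]
\end{lem}

\begin{proof}
By \eqref{eq:Sigma}, $\frac{e^{xt}}{e^t-1}=\frac1{e^t-1}+\Sigma^x_ye^{ty}$. Substitute this in each factor of \eqref{eq:Z}, and let $T$ be the set of edges where the second term is chosen. Then $\tau$ is a spanning tree of $\Gamma\smallsetminus T$, and
\[
y^\tau(b)+\sum_{e\in T}y_ec_e^\tau=y_T+y^\tau(b+\partial y_T).
\]
Therefore
\[
Z_\Gamma(b,x)=\sum_T\Big(\prod_{e\in T}\Sigma^{x_e}_{y_e}\Big)\Big[\prod_{e\in T}t_ee^{t_ey_e}\cdot Z_{\Gamma\smallsetminus T}(b+\partial y_T,0)\Big].
\]
Now apply \eqref{eq:S}. The operator $\phi_e(\partial/\partial t_e)|_{t_e=0}$ sends $t_ee^{t_ey}$ to $\phi_e'(y)=-y\,e^{y^2\Psi_e/2}$.
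\end{proof}

\subsection{Recollection on the universal double ramification cycle}
Let $\fP$ be the smooth Artin stack of $n$-pointed prestable curves of genus $g$ with a line bundle $\cL$ of total degree zero. Let $\fZ\subset\fP$ be the closure of the locus where the curve is smooth and $\cL$ is trivial. It has codimension $g$. Intersection theory on these stacks is that of \cite{Kr,BS}. In particular, for a Deligne--Mumford stack $S\to\fP$ and a class $\alpha$ on $S$, the refined product $[\fZ]\cdot\alpha$ is a class on the preimage of $\fZ$.

We use three facts from \cite{BHPSS}, which builds on \cite{MW,JPPZ}.
\begin{enumerate}
\item[(P1)] If $(C,\cL)\in\fZ$, there are positive edge lengths on the dual graph of $C$, and a function on this graph with integer slopes $s_h$, such that $\cL|_{C_v}\cong\cO(\sum_hs_hq_h)$ on each normalized component $C_v$. Here the $q_h$ are the preimages of the nodes. If all the slopes vanish, then $\cL$ is trivial.
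\item[(P2)] Map $\Mb$ to $\fP$ by $\cL=f^*L(-\sum w_iq_i)$, where the $q_i$ are the markings. Then the rubber virtual class pushes forward to $[\fZ]\cdot\vir\Mb$ on the preimage of $\fZ$. This is the comparison of virtual classes in \cite[Section 6]{BHPSS}, where the product is taken with a proper birational model of $\fZ$.
\item[(P3)] Let $\eta(\cL)$ be the push-forward of $c_1(\cL)^2$ from the universal curve. As an operational class, $[\fZ]$ is the codimension $g$ part of
\[
e^{-\eta(\cL)/2}\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}S_\Gamma(-\deg\cL,0),
\]
where $\Gamma$ runs over prestable graphs with a multidegree $\deg\cL$.
\end{enumerate}

The sum in (P3) is the class of a piecewise polynomial in the edge lengths $\ell_e$, see \cite[Section 6]{HMPPS}. On the cone of $\Gamma$, it is the constant term of
\begin{equation}\label{eq:pp}
r^{-h^1}\sum_y\exp\Big(\frac12\sum_ey_e(r-y_e)\,\ell_e\Big).
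\end{equation}
To return to the graph sum, one keeps the terms divisible by $\prod\ell_e$, divides by this product, and sets $\ell_e=-\Psi_e$.

Note also that (P1) gives $\Nm(\cL)=0$ whenever $(C,\cL)\in\fZ$ and $C$ maps to $X$, since the two branches of each node cancel.

\subsection{Roots on twisted curves}
Let $\widetilde\fP$ be the stack of pairs $(\mathcal C,Q)$, where $\mathcal C$ is a balanced twisted curve with stabilizer $\mu_d$ at each node and trivial stabilizers elsewhere, and $Q$ is a line bundle of total degree zero. This stack is smooth. The bundle $\cL=Q^d$ descends to the coarse curve $C$, which defines $p\colon\widetilde\fP\to\fP$.

By \cite{Ch}, every $\cL$ has exactly $d^{2g}$ roots on $\mathcal C$, and $p$ factors into two maps. The first is proper and \'etale, with fibres made of $d^{2g}$ copies of $B\mu_d$. The second extracts a $d$-th root of each smoothing parameter. It is proper, flat of degree one, and bijective on points. Hence, after any base change, a locally constant function $F$ satisfies
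\begin{equation}\label{eq:push}
d\cdot p_*(F\cdot p^*\alpha)=\Big(\sum_{Q^d\cong\cL}F(Q)\Big)\,\alpha .
\end{equation}
Let $\widetilde\fZ$ be the closure of the locus where $\mathcal C$ is smooth and $Q$ is trivial. Over smooth curves it is a $\mu_d$-gerbe over $\fZ$, so
\begin{equation}\label{eq:gerbe}
d\cdot p_*[\widetilde\fZ]=[\fZ].
\end{equation}

To compute $[\widetilde\fZ]$ we subdivide the curve, as in \cite{HO,BC2}. Over $\widetilde\fP$, the coarse universal curve has an $A_{d-1}$ singularity along each node. Its minimal resolution $\widehat C$ is a family of prestable curves, in which each edge is divided into $d$ edges of length $\ell_e/d$.

The restriction of $Q$ to the complement of the nodes extends to $\widehat C$, uniquely up to exceptional divisors. Each class of the weight lattice of $A_{d-1}$ modulo the root lattice contains exactly one vector which is zero or a fundamental weight. So there is a unique extension $\widehat Q$ which, on each exceptional chain, has degree $1$ on at most one component and degree $0$ on the others.

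If the degree $1$ is on the $i$-th component counted from $h$, put $j_h=d-i$ and $j_{h'}=i$. If there is no such component, put $j_h=j_{h'}=0$. We have $\widehat Q^d\cong\cL(B)$ for an exceptional divisor $B$. Inverting the Cartan matrix gives, with $x_e=j_h/d$,
\begin{equation}\label{eq:Qhat}
\widehat Q^d|_{C_v}\cong\cL\Big(-\sum_hj_hq_h\Big),\qquad
\eta(\widehat Q)=\frac{\eta(\cL)}{d^2}-\sum_ex_e(1-x_e)\,\ell_e .
\end{equation}
Here $C_v$ is a normalized component of $C$. The number $j_h/d$ is the age of $Q$ at $h$. In particular $j_h \bmod d$ is additive in $Q$.

The next lemma is a universal form of the orbifold formula of \cite{CDW}.

\begin{lem}\label{lem:twistedDR}
As an operational class, $[\widetilde\fZ]$ is the codimension $g$ part of
\[
e^{-\eta(\cL)/2d^2}\sum_\Gamma\frac1{|\Aut\Gamma|}\,\xi_{\Gamma*}S_\Gamma\big(-\tfrac1d\deg\cL,\;x\big).
\]
Here $\xi_\Gamma$ is obtained by base change from $\fP$, and the vector of ages $x$ is a locally constant function on its source.
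\end{lem}

\begin{proof}
The pair $(\widehat C,\widehat Q)$ defines a second map $\widetilde\fP\to\fP$, which is an isomorphism over smooth curves. We claim that the refined pull-back of $[\fZ]$ under this map is $[\widetilde\fZ]$. It suffices to show that the preimage of $\fZ$ meets each boundary stratum in codimension greater than $g$ in $\widetilde\fP$.

The stratum with dual graph $\Gamma$ has codimension $|E|$. By (P1), each $\widehat Q|_{C_v}$ is confined to a countable set, which imposes $\sum g_v$ more conditions. The total is $g+|\mathsf V|-1$. This settles the case $|\mathsf V|\geq2$.

If $|\mathsf V|=1$, every edge is a loop. Along a subdivided loop the slopes are either all equal or take two consecutive integer values. A combination of them with positive coefficients vanishes, so they are all zero. Then $\widehat Q$ is trivial, and the codimension is $|E|+g>g$. This proves the claim.

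We now pull back (P3) in the form \eqref{eq:pp}. A weighting modulo $r$ of the subdivided graph is determined by its values $k_e\in\{0,\dots,r-1\}$ at the half-edges $h$. It equals $k_e$ on $d-j_h$ segments of $e$, and $k_e+1$ on the other $j_h$. Put $y_e=k_e+x_e$. By \eqref{eq:Qhat}, the conditions at the original vertices say exactly that $y\in W_r(-\frac1d\deg\cL,x)$. The coefficient of $\ell_e/2$ in the exponent of \eqref{eq:pp} is
\[
(1-x_e)\,k_e(r-k_e)+x_e\,(k_e+1)(r-k_e-1)=y_e(r-y_e)-x_e(1-x_e).
\]
The last term cancels against the correction to $\eta$ in \eqref{eq:Qhat}. Returning to the graph sum gives the statement.
\end{proof}

\subsection{Summation over the roots}
On $\Mb'\times_\fP\widetilde\fP$, where $\cL=f^*L(-\sum w_iq_i)$, define
\[
\widetilde\varepsilon(Q)=\chi\Big(\iota^\dagger\Nm(\widehat Q)+\sum w_ia'(x'_i)-\bar\theta_0\Big).
\]
Twisting by an exceptional divisor does not change $\Nm$. So $\Nm(\widehat Q)$ is additive in $Q$, and $d\Nm(\widehat Q)=\varphi_\beta(L)-\sum w_ia_X(x_i)$. The argument of $\chi$ therefore lies in $K$, and $\widetilde\varepsilon$ is locally constant on the whole stack. Over $\widetilde\fZ$ we have $\Nm(\widehat Q)=0$, so $\widetilde\varepsilon=\varepsilon$ there.

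Let $\Gamma$ be an $X$-valued stable graph, and let $\Mb_\Gamma$ be the source of its gluing map. A point of $\Mb'_\Gamma$ consists of maps $f_V\colon C_V\to X$ from connected nodal curves which agree along the edges, together with lifts $x'_i$. A choice of lifts $f'_V\colon C_V\to X'$ determines elements of $K$ by
\[
x_i'=\sigma_if'(q_i),\qquad f'(q_{h'})=\sigma_ef'(q_h).
\]
For $j\in\{0,\dots,d-1\}^E$, define a function on $\Mb'_\Gamma$ by
\[
\Phi_{\Gamma,j}=\sum_{(f_V')}\ \prod_i\chi(\sigma_i)^{w_i}\prod_e\chi(\sigma_e)^{j_e}.
\]
The sum is empty if some $f_V$ does not lift. Let $b_V$ be the sum of the $w_i/d$ over the legs at $V$. We call $j$ \emph{balanced} if $\partial j/d+b$ is integral. Translating $f'_V$ by $\sigma\in K$ multiplies the summand by $\chi(\sigma)^{-(\partial j+db)_V}$. So all the summands are equal if $j$ is balanced, and $\Phi_{\Gamma,j}=0$ otherwise.

\begin{lem}\label{lem:charsum}
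At every point of $\Mb_\Gamma'$, the sum of $\widetilde\varepsilon(Q)$ over the roots with ages $j/d$ along $E$ equals $d^{2g-1-|E|}\,\Phi_{\Gamma,j}$.
\end{lem}

\begin{proof}
Let $\Gamma_C$ be the full dual graph of the curve. It contracts onto $\Gamma$.

\emph{Step 1: the value of $\widetilde\varepsilon$.} Suppose that $f$ lifts to $f'_v\colon C_v\to X'$ on every normalized irreducible component. Define $\sigma_i$ as above, and $\sigma_e$ for all edges of $\Gamma_C$. Let $\Nm'_v$ be the norm with values in $A'$ defined by $a'f_v'$. It satisfies $d\Nm'_v=\iota^\dagger\Nm$ on $C_v$. Apply $\Nm'_v$ to the first relation in \eqref{eq:Qhat} and sum over $v$. Since $\iota^\dagger\varphi_\beta(N)=\bar\theta_0$, we get
\[
\sum_v\iota^\dagger\Nm(\widehat Q|_{C_v})=\bar\theta_0-\sum_iw_i\,a'f'(q_i)-\sum_hj_h\,a'f'(q_h).
\]
The exceptional chain over $e=(h,h')$ adds $(j_h+j_{h'})\,a'f'(q_{h'})$ to $\iota^\dagger\Nm(\widehat Q)$. Hence
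\begin{equation}\label{eq:value}
\widetilde\varepsilon(Q)=\prod_i\chi(\sigma_i)^{w_i}\prod_{e\in E(\Gamma_C)}\chi(\sigma_e)^{j_h(Q)}.
\end{equation}

\emph{Step 2: the set of roots.} The ages define a homomorphism $\Pic(\mathcal C)[d]\to H_1(\Gamma_C,\ZZ/d)$. Its kernel is $\Pic(C)[d]$, of order $d^{2g-h^1(\Gamma_C)}$, so it is onto. If $j$ is not balanced, there is no root with these ages, by \eqref{eq:Qhat}, and both sides vanish. If $j$ is balanced, the roots in question form a coset of the group $U$ of $d$-torsion bundles with age zero along $E$. This group has order $d^{2g-h^1(\Gamma)}$. Tensoring by $P\in U$ multiplies $\widetilde\varepsilon$ by the character $\lambda(P)=\chi(\iota^\dagger\Nm\widehat P)$.

\emph{Step 3: $\lambda$ is trivial if and only if every $f_V$ lifts.} Suppose that $\lambda$ is trivial. The group $U$ contains $\Pic(C)[d]$, which maps onto $\prod_v\Jac(C_v)[d]$. So $\iota^\dagger\Nm$ kills $\Jac(C_v)[d]$, and equals $d\mu$ for a homomorphism $\mu\colon\Jac(C_v)\to A'$. Then $\Nm=\iota\mu$ on $\Jac(C_v)$, which means that $f$ lifts on $C_v$.

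We may therefore assume, for both implications, that \eqref{eq:value} applies. It gives $\lambda(P)=\prod_e\chi(\sigma_e)^{j_h(P)}$. As $P$ runs over $U$, its ages run over all cycles modulo $d$ of $\Gamma_C$ which avoid $E$. So $\lambda$ is trivial exactly when $(\sigma_e)$ is a coboundary on the dual graph of each $C_V$. This says that the $f'_v$ can be translated so as to glue on each $C_V$.

If some $f_V$ does not lift, both sides of the lemma are now zero. Otherwise there are $d^{|\mathsf V|}$ choices of lifts, and \eqref{eq:value} gives $\widetilde\varepsilon=d^{-|\mathsf V|}\Phi_{\Gamma,j}$ on the whole coset. We conclude with $h^1(\Gamma)+|\mathsf V|=|E|+1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mcf}}
By (P2), \eqref{eq:gerbe} and the projection formula,
\[
\DR^\chi_{g,\beta}(\bw)=d^{-n}\cdot d\,p_*\Big(\widetilde\varepsilon\cdot[\widetilde\fZ]\cdot p^*\vir{\Mb'}\Big).
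\]
The function $\widetilde\varepsilon$ is locally constant everywhere, so we may replace $[\widetilde\fZ]$ by the expression of Lemma \ref{lem:twistedDR}. We have $-\eta(\cL)/2d^2=\Theta(\bw/d)$, where
\[
\Theta(\bu)=-\frac12\eta(f^*N)+\sum_i\Big(\frac{u_i^2}2\psi_i+u_i\,\ev_i^*c_1(N)\Big).
\]
By \eqref{eq:push} and Lemma \ref{lem:charsum}, $\DR^\chi_{g,\beta}(\bw)$ is the codimension $g$ part of
\[
\sum_\Gamma\sum_{j\text{ balanced}}\frac{d^{2g-1-n-|E|}}{|\Aut\Gamma|}\,\xi_{\Gamma*}\Big(e^{\Theta(\bw/d)}S_\Gamma(b,j/d)\cap\Phi_{\Gamma,j}\vir{\Mb'_\Gamma}\Big).
\]

The space of stable maps to $X'$ is finite and \'etale over the space of stable maps to $X$. Its virtual class is the pull-back, since $T_{X'}=\pi^*T_X$. Sorting the lifts by the values of the $\sigma_i$ and $\sigma_e$, and omitting the push-forward to $\Mb'_\Gamma$, we obtain for every $j$
\[
\Phi_{\Gamma,j}\vir{\Mb'_\Gamma}=d^{n+|E|}\,\Pi_\bw\prod_e\Delta^{(j_e)!}\prod_V\vir{\Mb_{g_V,n_V}(X',\beta_V)}.
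\]
The total power of $d$ is thus $d^{2g-1}$ for every graph.

Now expand $S_\Gamma(b,j/d)$ by Lemma \ref{lem:delete}. The expansion makes sense for all $j$, and we may sum over all $j$ because $\Phi_{\Gamma,j}$ vanishes for the unbalanced ones. In the term indexed by $T$, the coefficient does not depend on $j_e$ for $e\notin T$. Summing over these $j_e$ turns $\Delta^{(j_e)!}$ into $\Delta_{X'}^!$. For $e\in T$, the value $j_e=0$ contributes nothing, as $\Sigma^0_y=0$.

Cut the $k=|T|$ edges of $T$. This leaves a connected graph $\Gamma\smallsetminus T$ of genus $g-k$, glued in $X'$, with $2k$ new legs of weights $\pm y_e$. On the glued locus,
\[
e^{\Theta(\bw/d)}\prod_{e\in T}e^{y_e^2\Psi_e/2}=e^{\Theta(\bw/d,\,(y_e,-y_e)_{e\in T})},
\]
because the classes $\ev^*c_1(N)$ agree at the two halves of an edge. Lemma \ref{lem:delete} holds for every orientation, so we may average over the orientations and over the orderings of $T$. This converts the sum over $(\Gamma,T)$ with weight $1/|\Aut\Gamma|$ into the sum over graphs $\Gamma_0$ with $n+2k$ legs, with weight $1/(2^kk!\,|\Aut\Gamma_0|)$. The edges of $T$ account for codimension $k$, which leaves codimension $g-k$.

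By (P2) and (P3) for $(X',\pi^*N)$, the sum over $\Gamma_0$ is the polynomial $\DR'_{g-k,\beta}$ evaluated at $(\bw/d,y_1,-y_1,\dots,y_k,-y_k)$. This is the formula of Theorem \ref{thm:mcf}.\qed

\section{Computation of local invariants}

In this section $X$ is a curve of genus $g_X\geq1$, and $X'$ has genus $g'=d(g_X-1)+1$. For $j\neq0$, the space $H_j$ lies in $H^1(X')$ and has dimension $2g_X-2$.

\subsection{One point constraint}
We consider $n$ relative markings and one interior marking, labelled $0$, which carries the point class of $Y$. For $0\le s\le n$, set
\[
N^\chi_{g,a}(\bw;s)=\big\langle\pt_0,1_{w_1},\dots,1_{w_s},\pt_{w_{s+1}},\dots,\pt_{w_n}\big\rangle^\chi_{g,a[X],\bw}.
\]
The dimension constraint is $g+s=a(2g_X-2)+2$. By Lemma \ref{lem:rubber}, this is an integral over $\DR^\chi$. Let $\nu_{g'}(c)$ be the number of subgroups of index $c$ in the fundamental group of a closed surface of genus $g'$. We take it to be zero if $c$ is not an integer.

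\begin{theo}\label{thm:local}
\begin{enumerate}
\item If $a\geq1$ and $g=s=a(g_X-1)+1$, then
\[
N^\chi_{g,a}(\bw;g)=g!\,a^{n-g}(w_1\cdots w_g)^2\,\nu_{g'}(a/d).
\]
\item If $g=g'+k$ and $s=g'-k$, then
\[
N^\chi_{g,d}(\bw;s)=s!\,d^{n-s}(w_1\cdots w_s)^2\,[z^k]\prod_{j=1}^{d-1}\Big(1+\frac{j^2(d-j)^2}4z\Big)^{g_X-1}.
\]
\end{enumerate}
\end{theo}

For $g_X=1$, the function $\nu_1$ is the sum of divisors, and (1) is the Fourier transform of the formula in \cite[Section 5]{BC1}.

\begin{proof}
Let $C$ be a smooth curve of genus $p\geq1$. Stable maps to $C$ of degree one and genus $p$ are unobstructed, and are parametrized by the Fulton--MacPherson space of $C$. Their sources are of compact type. So the double ramification cycle is the pull-back of the point class of $\Jac(C)$ under $(c_i)\mapsto\sum u_ic_i$. Its integrals are therefore Pontryagin products in $H_\bullet(\Jac C)=\bigwedge H_1(C)$. An insertion $1$ at a marking of weight $u$ contributes $u^2\omega$, where $\omega=[C]$ and $\omega^p=p!\,[\Jac C]$. A point insertion contributes $1$.

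(1) By Riemann--Hurwitz, a stable map to $X'$ of degree $a/d$ has genus at least $g$. Equality holds only for \'etale covers $C\to X'$ with contracted rational trees. So only the term $k=0$ of Theorem \ref{thm:mcf} occurs. Weighted by automorphisms, there are $\frac da\nu_{g'}(a/d)$ such covers. Each point class of $X$ pulls back to $a$ points of $C$. The invariant is thus
\[
d^{2g-1}\cdot\frac da\,\nu_{g'}(a/d)\cdot a^{n-g+1}\cdot g!\prod_{i\le g}(w_i/d)^2 .
\]

(2) The maps to $X'$ now have degree one. If $p>g'$, the class $\DR'_{p}(\bu)$ with $M$ markings has dimension $p-2g'+M>M-g'$. Its homology class can be computed with a general line bundle in $\Pic^0(X')$. For integral $\bu$, its image in $(X')^M$ then lies in a general fibre of $(c_i)\mapsto\sum u_ic_i$, which is empty or of dimension $M-g'$. So this image is zero, and by polynomiality it is zero for all $\bu$. If $p<g'$ there are no maps. Hence only the term with exactly $k$ loops contributes.

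The sum map $X'\times X'\to\Jac X'$ sends the diagonal to $4\omega$, hence its $H_1\otimes H_1$ component to $2\omega$. Let $2\omega_j$ be the image of the $H_1\otimes H_1$ component of $\Delta^{(j)}$, so that $\omega=\sum_{j\in\ZZ/d}\omega_j$. For $j\ne0$, a pair of markings of weights $(y,-y)$ glued along $\Delta^{(j)}$ contributes $-2y^2\omega_j$. Each loop therefore contributes
\[
-\frac12\sum_{j=1}^{d-1}\Sigma_y^{j/d}(-2y^3)\,\omega_j=\sum_{j=1}^{d-1}c_j\omega_j,\qquad c_j=\frac{j^2(d-j)^2}{4d^4}.
\]
Since $c_j=c_{d-j}$, the bivector $\omega+z\sum c_j\omega_j$ is obtained from $\omega$ by scaling its block dual to $H_j+H_{-j}$ by $1+c_jz$. Taking Pfaffians gives
\[
\frac1{g'!}\Big(\omega+z\sum c_j\omega_j\Big)^{g'}=\prod_{j=1}^{d-1}(1+c_jz)^{g_X-1}\,[\Jac X'].
\]
The coefficient of $z^k$ on the left is $\omega^s(\sum c_j\omega_j)^k/(s!\,k!)$. The invariant is therefore
\[
d^{2g-1}\cdot d^{n-s+1}\prod_{i\le s}(w_i/d)^2\cdot s!\,[z^k]\prod_{j=1}^{d-1}(1+c_jz)^{g_X-1},
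\]
and we conclude with $2g=2s+4k$.
\end{proof}

\begin{expl}
Take $g_X=2$, $a=d=\delta=2$, $g=4$ and $\bw=(2,-2)$. The theorem gives $8$, and all of it comes from the term with one loop. The following direct count serves as a check; it is not used elsewhere, and we do not verify transversality.

For general $L$, each correlator $\theta=x_1-x_2$ arises from two pairs $(x_1,x_2)$. The curves are given by $s_0z^2+s_1z+s_2=0$, where $s_0$ and $s_2$ have double zeros at these two points. If $\theta\ne\theta_0$, the nodal curves correspond, modulo $\CC^*$, to the six critical points of the degree four function $s_1^2/s_0s_2$ away from its zeros and poles. If $\theta=\theta_0$, one finds instead the sixteen double covers of a section branched at $x_1$ and $x_2$, each with weight $\frac12$. There are two choices for the interior marking, so the Fourier coefficient is $2\cdot2\cdot(8-6)=8$.
\end{expl}

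\subsection{The surjectivity assumption cannot be dropped}

\begin{theo}\label{thm:counter}
Let $g_X\geq2$, $s=2g_X-2$ and $\delta=2$. Let $\bw$ consist of $s$ entries $2$ and $s$ entries $-2$. Consider the correlated invariant of genus $4g_X-1$ and class $4[X]$, with two interior point insertions and the insertion $1$ at every relative marking. Degenerate $Y$ into two components with one point in each. Then this invariant differs from the right-hand side of \cite[Corollary 4.13]{BC1}.
\end{theo}

\begin{proof}
Let $\chi$ have order two, so that $g'=s+1$ and the total genus is $2g'+1$. By Section \ref{sec:compare} and the proof of Proposition \ref{prop:floor}, the Fourier coefficient of the difference is the sum over the floor diagrams with two floors and at least one odd edge. As the legs are even, there are at least two odd edges.

By Theorem \ref{thm:mcf}, a floor of odd degree contributes zero. So does a floor of degree zero. Indeed, its markings all map to the given point of $X$, while the insertion at an odd edge lies in $H^1(X')$. Both floors thus have degree two, and hence genus at least $g'$. The total genus forces both to have genus $g'$, and forces exactly two edges. Let $e_1$ and $e_2$ be their weights.

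Only the term $k=0$ of Theorem \ref{thm:mcf} occurs at each floor, and by dimension each floor carries $s$ relative markings. For weights $u$ and $u'$ at the two edges, the Pontryagin product with $\omega^s$ is a multiple of the intersection form on $H^1(X')\otimes H^1(X')$. Evaluating on the $H_1\otimes H_1$ component of the diagonal, whose self-intersection is $-2g'$, shows that this multiple is $-s!\,uu'$. So each floor pairs with the insertions at its two edges as the class
\[
2^{2g'-1}\cdot2\cdot\Big(-s!\,\frac{e_1e_2}4\Big)\Delta^{(1)}=-4^s\,s!\,e_1e_2\,\Delta^{(1)}
\]
on $X'\times X'$. The self-intersection of $\Delta^{(1)}$ is $2-2g_X=-s$. The difference is therefore
\[
-2s\,(4^ss!)^2\sum_I\ \sum_{(e_1,e_2)}(e_1e_2)^3 .
\]
Here $I$ is the set of $s$ relative markings on the lower floor, and $(e_1,e_2)$ runs over ordered pairs of positive odd integers with sum $-\sum_{i\in I}w_i$. The sum is not empty, so the difference is negative.
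\end{proof}

\section{Invariance and regularity}

From now on $X$ is arbitrary, $\delta\mid\bw$ and $m\geq1$. We write $\mathsf C^{m,\theta}_{g,\beta}(\bw)\in H_\bullet(\Mb)$ for the part of $\mathsf C^m_{g,\beta}(\bw)$ with correlator $\theta$.

\subsection{Invariance}

\begin{coro}
The Fourier coefficient $\sum_\theta\chi(\theta-\theta_0)\,\mathsf C^{m,\theta}_{g,\beta}(\bw)$ vanishes unless $\beta=\pi_*\beta'$ for an effective or zero class $\beta'$ on $X'$.
\end{coro}

\begin{proof}
In Proposition \ref{prop:floor}, a floor contributes only if its class is of this form, by Theorem \ref{thm:mcf}.
\end{proof}

If $\beta=\pi_*\beta'$ as above, then $\varphi_\beta=\iota\varphi'$ for a homomorphism $\varphi'\colon\Pic^0(X)\to A'$. So $\overline{\varphi_\beta(P)}=\delta\varphi'(P)=0$ for every $P\in\Pic^0(X)[\delta]$. The corollary thus contains the invariance under $\varphi_\beta(\Pic^0(X)[\delta])$ of \cite[Theorem 3.11]{BC1}.

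\subsection{The acyclic case}

\begin{coro}\label{cor:acyclic}
Suppose that $H_j=0$ for all $j\ne0$. Then the formula of \cite[Corollary 4.13]{BC1} holds at $\chi$. Moreover, for $\gamma\in H^\bullet(\Mb_{g,n}\times X^n)$,
\[
\Big\langle\gamma\cdot\prod_{l=1}^m\ev_{p_l}^*D^+\Big\rangle^\chi_{g,\beta,\bw}=d^{2g-2+m}\sum_{\pi_*\beta'=\beta}\Big\langle\pi^*\gamma\cdot\prod_{l=1}^m\ev_{p_l}^*D^+\Big\rangle_{g,\beta',\bw/d},
\]
where the invariants on the right are the uncorrelated invariants of $\PP_{X'}(\cO\oplus\pi^*N)$.
\end{coro}

\begin{proof}
The insertions are defined on the moduli spaces before gluing. So each $\Delta^{(j)!}$ acts through the cohomology class of $\Delta^{(j)}$, which is zero for $j\neq0$. This removes all edges of weight not divisible by $d$, which proves the first claim. It also removes the terms with $k>0$ in Theorem \ref{thm:mcf}.

Dividing the weights by $d$ identifies the remaining floor diagrams with those for $X'$ and $\bw/d$. Each floor gains a factor $d^{2g_l-1}$ and each edge a factor $d^2$. Finally $\sum(2g_l-1)+2|E|=2g-2+m$.
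\end{proof}

For instance, the corollary applies to a bielliptic surface $(E\times F)/H$ when $\delta$ is prime to $|H|$. Indeed, a non-trivial power of $\Lambda$ then stays non-trivial on $E$. The surjectivity assumption fails in this case, because of $H^1(F)$.

It also applies to $X=E\times Z$, with $E$ elliptic and $H_1(Z,\ZZ)=0$. By the product formula \cite{LQ} and the quasi-modularity of the Gromov--Witten classes of elliptic curves \cite{OP}, the generating series of the left-hand side in the degree over $E$ is then $f(\mathsf q^d)$, with $f$ quasi-modular for $\mathrm{SL}_2(\ZZ)$. For $Z$ a point this recovers \cite[Section 6.3]{BC1}.

\subsection{Piecewise polynomiality}
The hyperplanes $\sum_{i\in I}w_i=0$ divide the space of profiles into relatively open cones.

\begin{theo}\label{thm:poly}
Fix $X$, $L$, $g$, $\beta$, $n$, $m$, $\delta$ and $\theta$. On the points of $\delta\ZZ^n$ in each of these cones, the class $\mathsf C^{m,\theta}_{g,\beta}(\bw)\in H_\bullet(\Mb)$ is a polynomial in $\bw$ of degree at most $2g+m-1$.
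\end{theo}

\begin{proof}
It is enough to treat each Fourier coefficient. Forgetting the weights leaves finitely many floor diagrams. Fix one of them, together with the residues $j_e$ of its edge weights modulo $d$. The projectors $\Pi_{\bw_l}$ are then fixed. By Theorem \ref{thm:mcf}, the summand of Proposition \ref{prop:floor} is a polynomial in $\bw$ and the $w_e$, of degree at most $|E|+2\sum g_l$. It is divisible by $\prod w_e$, so we may allow zero weights.

We have to sum this polynomial over the points of $j+d\ZZ^E$ in the polytope of non-negative balanced weights. The polytope is bounded, because the orientation of the diagram is acyclic. Its vertices are supported on spanning trees, so their coordinates are, up to sign, partial sums of the $w_i$. On a fixed cone, the vertices $v(\bw)$ are therefore linear in $\bw$, lie in $d\ZZ^E$, and have constant tangent cones. By Brion's theorem \cite{Br}, the sum of $e^{t\cdot y}$ over these points is
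\[
\sum_ve^{t\cdot v(\bw)}R_v(t),
\]
with meromorphic functions $R_v$ independent of $\bw$. Its Taylor coefficients are polynomial in $\bw$, which proves polynomiality.

The number of points is $O(|\bw|^{h^1})$. The degree is thus at most $|E|+2\sum g_l+h^1=2g+m-1$.
\end{proof}

\end{document}
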